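\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}

\newcommand\bbc{\mathbb C}
\newcommand\bbr{\mathbb R}
\newcommand\cala{\mathcal A}
\newcommand\calb{\mathcal B}
\newcommand\calk{\mathcal K}
\newcommand\call{\mathcal L}
\newcommand\im{\operatorname{im}}
\newcommand\adj{\operatorname{adj}}
\newcommand\prj{\operatorname{prj}}
\newcommand\spn[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\title{Short proofs of the classification theorems\\ for projection monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayers has classified the finite irreducible monoids generated by projections on $\bbc^2$ and on $\bbr^3$. We give short proofs of both theorems. Taking adjugates shows that kernels and images can be normalised so that they pair to give zero or roots of unity. On $\bbc^2$ this leaves a question about unit distances in the plane. Over $\bbr$ it leaves a single configuration to be excluded from a graph, and the argument works in every dimension.
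\end{abstract}

\tableofcontents

\section{Introduction}

The finite reflection groups were classified by Coxeter \cite{cox} over $\bbr$, and by Shephard and Todd \cite{st} over $\bbc$. Recently Fayers \cite{fay} began the study of a singular counterpart of these groups, in which each generator still fixes a hyperplane pointwise but has $0$ as its remaining eigenvalue. Following him, we call an idempotent linear map of nullity $1$ on a finite-dimensional vector space $V$ a \emph{projection}, and a submonoid of $\operatorname{End}(V)$ generated by projections a \emph{projection monoid}.

The main result of \cite{fay} lists the finite irreducible projection monoids on $\bbc^2$: up to duality there are two infinite families and six sporadic examples. A second classification theorem places every finite irreducible projection monoid on $\bbr^3$, up to duality, inside one of two monoids $\cala_3$ and $\calb_3^2$. The only earlier proofs we know are the original ones. Both divide into cases according to the number and position of the kernels and images, and test the cases by multiplying explicit matrices. This takes four auxiliary results for $\bbc^2$ and seven for $\bbr^3$, in addition to the general theory.

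Here we derive both theorems from one observation: the adjugate of a projection $p$ is the rank-one map $1-p$. The maps $1-p$ therefore generate a finite monoid too, and its orbits supply vectors spanning the kernels, and linear forms defining the images, whose pairings are all zero or roots of unity. On $\bbc^2$ the monoids $Y_w$ of \cite{fay} then appear as rhombi, and the sporadic monoids as parts of a regular hexagon with its centre. Over $\bbr$ we show that a certain bipartite graph cannot branch on both sides, and read off types $A$ and $B$. This proves the real theorem on $\bbr^n$ for all $n$; to our knowledge it is new for $n\geqslant4$.

We assume no results from \cite{fay}, but several ingredients have earlier sources. The definitions and examples are due to Fayers, as are the statements in Proposition~\ref{basic}(1,2) other than connectedness, and the device of raising an element to a power to obtain a projection. His proof for $\bbc^2$ also uses the fact that two circles meet in at most two points. Our graph and normalisation are in the spirit of Graham's treatment of finite $0$-simple semigroups \cite{gra}, and the last step over $\bbr$ is the standard switching argument for signed graphs, as in Zaslavsky \cite{zas}.

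Section~\ref{gensec} contains the normalisation. Section~\ref{csec} treats $\bbc^2$ and Section~\ref{rsec} treats $\bbr^n$; these two sections are independent of each other.

\section{Projection monoids}\label{gensec}

\subsection{Definitions}

Let $V$ have dimension $n\geqslant2$ over a field, and let $M$ be a projection monoid on $V$. It is \emph{irreducible} if its only invariant subspaces are $0$ and $V$. Two projection monoids are \emph{equivalent} if a linear isomorphism conjugates one onto the other.

The \emph{kernels} and \emph{images} of $M$ are those of the projections it contains. We define a bipartite graph $\Gamma$ with the kernels on one side and the images on the other, joining a kernel $K$ to an image $L$ when $K\not\subseteq L$. Each edge determines a projection $\prj(K,L)$ with kernel $K$ and image $L$, and $M$ is \emph{complete} if it contains all of these. A complete monoid is generated by these projections, so is determined by its kernels and images.

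The \emph{dual} $M^\ast$ consists of the transposes of the elements of $M$, acting on $V^\ast$. Its kernels are the annihilators of the images of $M$, and vice versa. So duality preserves finiteness and irreducibility, and exchanges the two sides of $\Gamma$.

We write $\mu$ for the group of roots of unity in the field, and $v\otimes f$ for the map $x\mapsto f(x)v$, where $v\in V$ and $f\in V^\ast$. In a finite monoid of linear maps the powers of each element repeat, so all eigenvalues lie in $\mu\cup\{0\}$.

\subsection{Normalising kernels and images}

\begin{propn}\label{basic}
Suppose the projection monoid $M$ is finite and irreducible.
\begin{enumerate}
\item[(1)] $\Gamma$ is connected, the kernels span $V$, and the images intersect in $0$.
\item[(2)] $M$ is complete.
\item[(3)] We can choose a vector $v_K$ spanning each kernel $K$, and a linear form $f_L$ defining each image $L$, such that $f_L(v_K)\in\mu\cup\{0\}$ for all $K$ and $L$.
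\end{enumerate}
\end{propn}

\begin{proof}
(1) Since $n\geqslant2$, $M$ contains a projection. Let $W\neq0$ be the span of the kernels in one component of $\Gamma$. For a projection $p\in M$, the vertices $\ker p$ and $\im p$ are adjacent. If they lie in our component then $(1-p)V\subseteq W$, and if not then $W\subseteq\im p$. Either way $pW\subseteq W$. Hence $W=V$, so the second case never occurs and $\Gamma$ is connected. The intersection of the images is a proper subspace fixed pointwise by $M$, so is $0$.

For the remaining parts, recall that the adjugate satisfies $\adj(ab)=\adj(b)\adj(a)$, and that $\adj a\neq0$ exactly when $a$ has rank at least $n-1$. Diagonalising a projection $p$ shows that $\adj p=1-p$. So $N=\{\adj m\mid m\in M\}$ is a finite monoid, generated by the maps $1-p$, and it has the same invariant subspaces as $M$. In particular, the $N$-orbit of a non-zero vector spans $V$. Therefore, for any projections $p,q\in M$,
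\[
(1-p)\,a\,(1-q)\neq0\quad\text{for some }a\in N.\tag{$*$}
\]

(2) Suppose $K=\ker p$ is not contained in $L=\im q$, and take $a=\adj m$ as in $(*)$. Then $qmp$ has non-zero adjugate, so it has kernel $K$ and image $L$. It acts invertibly on $L$, with finite order because $M$ is finite, so one of its powers is $\prj(K,L)$.

(3) Fix a projection $p_0\in M$ and write $1-p_0=v\otimes f$. For each kernel $K=\ker p$, applying $(*)$ to $p,p_0$ gives $c_K=(1-p)a\in N$ such that $v_K=c_Kv$ spans $K$. For each image $L=\im q$, applying $(*)$ to $p_0,q$ gives $d_L=a'(1-q)\in N$ such that $f_L=f\circ d_L$ defines $L$. Now
\[
(1-p_0)\,d_L\,c_K\,v=f_L(v_K)\,v,
\]
so $f_L(v_K)$ is an eigenvalue of an element of $N$.
\end{proof}

Property (3) is unaffected if we multiply any $v_K$ or $f_L$ by a root of unity.

\section{Projection monoids on $\bbc^2$}\label{csec}

\subsection{The examples}

Write $\spn xy$ for the span of $(x,y)$, and label this line by $z=x/y\in\bbc\cup\{\infty\}$. Applying a M\"obius transformation to the labels of the kernels and images of a complete monoid gives an equivalent monoid. The determinant identifies $\bbc^2$ with its dual in such a way that each line is its own annihilator, so duality simply exchanges the set of kernels with the set of images.

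The monoids in the classification are the complete monoids with the following kernels and images \cite[\S4.2]{fay}.
\begin{itemize}
\item
$X_S^{(i)}$, where $S\subset\mu$ is a finite set containing $1$, and $i\in\{0,1,2\}$ satisfies $i+|S|\geqslant2$. The images are $\spn10,\spn01$. The kernels are the first $i$ of these two lines, together with $\spn1s$ for $s\in S$.
\item
$Y_w$, where $w\in\mu\setminus\{\pm1\}$. The images are $\spn11,\spn10,\spn1{1+w}$, and the kernels are $\spn11,\spn01,\spn{1-w}1$.
\item
$Z^{(0)},\dots,Z^{(5)}$. In each of these, $0$ and $\infty$ are both kernels and images. The other kernels and images have the following labels, where $\omega$ is a primitive cube root of unity.
\[
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\\hline
\text{images}&\{-1\}&\{-1\}&\{-1\}&\{-1\}&\{-1\}&\{-1,\omega\}\\
\text{kernels}&\{-1\}&\{\omega\}&\{\omega,\omega^2\}&\{-1,\omega\}&\{-1,\omega,\omega^2\}&\{-1,\omega\}
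\end{array}
\]
\end{itemize}
It helps to view $Y_w$ in the coordinate $x/(x-y)$. The common kernel and image is then $\infty$, and with $u=-w^{-1}$ the other images are $1,u$ and the other kernels are $0,1+u$. These four points form a rhombus.

\subsection{Classification}

\begin{thm}[Fayers {\cite[\S4.3]{fay}}]\label{cthm}
Up to equivalence and duality, every finite irreducible projection monoid on $\bbc^2$ is one of the monoids $X_S^{(i)}$, $Y_w$, $Z^{(i)}$.
\end{thm}

We first translate the problem into plane geometry.

\begin{lemma}\label{plane}
Suppose $M$ is a finite irreducible projection monoid on $\bbc^2$ with at least three kernels and at least three images. Then in suitable coordinates $\infty$ is both a kernel and an image, and the sets $\calk,\call\subset\bbc$ of remaining kernels and images satisfy
\[
k-l\in\mu\cup\{0\}\qquad\text{for all }k\in\calk,\ l\in\call.\tag{$\dagger$}
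\]
\end{lemma}

\begin{proof}
Take vectors and forms as in Proposition~\ref{basic}(3). Choose a kernel $K$, which is also an image if this is possible. Choose coordinates $(x,y)$ such that $v_K=(1,0)$ and, if $K$ is an image, $f_K=y$. Then $K$ has label $\infty$. For each image $l\neq\infty$ we have $f_l(1,0)\in\mu$, so we may assume that $f_l=x-ly$. For each kernel $k\neq\infty$, write $v_k=c_k(k,1)$. Then
\[
c_k(k-l)=f_l(v_k)\in\mu\cup\{0\}.
\]
If no kernel is an image, this says that each kernel $k\neq\infty$ is the centre of a circle through all the images. But two circles with different centres cannot share three points. So $K$ is an image, and $c_k=f_K(v_k)\in\mu$ gives $(\dagger)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cthm}]
Let $M$ be such a monoid. By Proposition~\ref{basic} it is complete, so we need only identify its kernels and images, and there are at least two of each.

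Suppose $M$ has just two images, and use their forms $f_L$ as coordinates. Each $v_K$ has coordinates in $\mu\cup\{0\}$, so the kernels other than the axes are the lines $\spn1s$ for $s$ in some finite set $S\subset\mu$. This set is non-empty because $\Gamma$ is connected. By swapping the coordinates we can assume that if exactly one axis is a kernel then it is $\spn10$, and by rescaling one coordinate we can assume that $1\in S$. Then $M=X_S^{(i)}$.

By duality, we may now assume that Lemma~\ref{plane} applies, with $|\calk|,|\call|\geqslant2$. Condition $(\dagger)$ is preserved by translations, by multiplication by roots of unity, and by exchanging $\calk$ and $\call$.

\smallskip\noindent
\emph{Case 1: $\calk$ and $\call$ are disjoint.}
We can assume that $0\in\calk$ and $1\in\call$. Take another point $u\in\call$; then $u\in\mu$. The unit circles centred at $1$ and $u$ meet only in $0$ and $1+u$, so $\calk=\{0,1+u\}$ and $u\neq-1$. The unit circles centred at $0$ and $1+u$ meet only in $1$ and $u$, so $\call=\{1,u\}$. This is the rhombus of $Y_w$, with $w=-u^{-1}$.

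\smallskip\noindent
\emph{Case 2: $\calk$ and $\call$ meet.}
We can assume that both contain $0$. Then $\calk'=\calk\setminus\{0\}$ and $\call'=\call\setminus\{0\}$ are non-empty subsets of $\mu$. Call two points of the unit circle \emph{close} if they are equal or $60^\circ$ apart. By $(\dagger)$, every point of $\calk'$ is close to every point of $\call'$. We can assume that $|\call'|\leqslant|\calk'|$ and $-1\in\call'$, so that
\[
\calk'\subseteq\{-1,\omega,\omega^2\}.
\]
The map $z\mapsto1/z$ preserves $\{0,\infty\}$ and $-1$, and swaps $\omega$ with $\omega^2$. So we can also assume that if $\calk'$ contains $\omega^2$ then it contains $\omega$. If $\call'=\{-1\}$, the five possibilities for $\calk'$ give $Z^{(0)},\dots,Z^{(4)}$. Otherwise $|\calk'|\geqslant|\call'|\geqslant2$. Only $-1$ is close to both $\omega$ and $\omega^2$, so $\calk'=\{-1,\omega\}$. Only $-1$ and $\omega$ are close to both of these, so $\call'=\{-1,\omega\}$, and we have $Z^{(5)}$.
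\end{proof}

\section{Projection monoids on $\bbr^n$}\label{rsec}

We recall two monoids from \cite[\S3]{fay}, writing $e_i$ for the standard basis vectors and $x_i$ for the coordinates.
\begin{itemize}
\item
$\cala_n$ acts on the hyperplane $\sum_ix_i=0$ in $\bbr^{n+1}$. Its generators are the projections with image $x_i=0$ and kernel $\langle e_i-e_j\rangle$, for $i\neq j$.
\item
$\calb_n^2$ acts on $\bbr^n$. Its generators are the projections with image $x_i=0$ and kernel $\langle e_i\rangle$ or $\langle e_i\pm e_j\rangle$, for $i\neq j$.
\end{itemize}
The case $n=3$ of the next theorem is the result of \cite[\S5]{fay}.

\begin{thm}\label{rthm}
Let $n\geqslant2$. Up to equivalence and duality, every finite irreducible projection monoid on $\bbr^n$ is contained in $\cala_n$ or in $\calb_n^2$.
\end{thm}

The proof rests on one test for finiteness.

\begin{lemma}\label{four}
Suppose $H$ is a real vector space, $u_1,u_2\in H$ are distinct and non-zero, and $\phi_1,\phi_2\in H^\ast$ are distinct and non-zero. Then the four maps $r_{ij}=1-u_j\otimes\phi_i$ generate an infinite monoid.
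\end{lemma}

\begin{proof}
Suppose the monoid is finite. We use the following fact repeatedly: if an element acts on some subspace as $1-u\otimes\phi$, where $u$ is a non-zero vector in that subspace and $\phi$ a non-zero form on it, then $\phi(u)\in\{1,2\}$. Indeed, the eigenvalue $1-\phi(u)$ is $0$ or $\pm1$, and if $\phi(u)=0$ then the powers $1-t\,u\otimes\phi$ are all different.

Thus the matrix with entries $b_{ij}=\phi_i(u_j)$ consists of $1$s and $2$s. If row $i$ or column $j$ contains two $2$s, then
\[
r_{i1}r_{i2}=1-(u_2-u_1)\otimes\phi_i\qquad\text{or}\qquad r_{1j}r_{2j}=1-u_j\otimes(\phi_1-\phi_2)
\]
respectively. In each case the form kills the vector, which is impossible. So, swapping $u_1$ and $u_2$ if necessary, we have $b_{12}=b_{21}=1$.

Now $u=u_2-b_{22}u_1$ lies in $\ker\phi_2$, and $r_{21}r_{12}$ acts on $\ker\phi_2$ as $1-u\otimes\phi_1$. Since $\phi_1(u)=1-b_{11}b_{22}\leqslant0$, either $u=0$ or $\phi_1$ vanishes on $\ker\phi_2$. In both cases $\phi_1(u)=0$, so every $b_{ij}$ equals $1$. But then the first case gives $u_1=u_2$ and the second gives $\phi_1=\phi_2$, a contradiction.
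\end{proof}

\begin{propn}\label{degree}
Suppose $M$ is a finite irreducible projection monoid on $V=\bbr^n$, where $n\geqslant2$. Then either all kernels or all images have degree at most $2$ in $\Gamma$.
\end{propn}

\begin{proof}
Suppose not. Among all paths in the connected graph $\Gamma$ from a kernel of degree at least $3$ to an image of degree at least $3$, take a shortest one,
\[
v_0,\ g_0,\ v_1,\ g_1,\ \dots,\ v_k,\ g_k.
\]
Here we name each kernel by a vector spanning it, and each image by a form defining it. By minimality the path has no chords, and its interior vertices have degree $2$. So $v_0$ has two neighbours $f_1,f_2$ off the path, $g_k$ has two neighbours $w_1,w_2$ off the path, and these four vertices have no other neighbours on the path. Rescaling one vertex at a time, we can arrange that
\[
f_i(v_0)=1,\qquad g_t(v_t)=1,\qquad g_t(v_{t+1})=-1\ \ (t<k),\qquad g_k(w_j)=-1.
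\]
All other pairings between these forms and vectors are zero, except possibly the $f_i(w_j)$. Put
\[
H=\bigcap_{t=0}^k\ker g_t,\qquad u_j=v_0+\dots+v_k+w_j\in H,\qquad\phi_i=f_i|_H.
\]
By completeness, $M$ contains the projections
\[
1-v_0\otimes f_i,\quad1+v_1\otimes g_0,\quad\dots,\quad1+v_k\otimes g_{k-1},\quad1+w_j\otimes g_k.
\]
Apply them in this order to $x\in H$. They subtract $f_i(x)$ times $v_0,v_1,\dots,v_k,w_j$ in turn, so their composite acts on $H$ as $1-u_j\otimes\phi_i$. This will contradict Lemma~\ref{four} once we have checked its hypotheses.

Clearly $u_1\neq u_2$. The matrix $(g_t(v_s))$ is unitriangular, so $v_0,\dots,v_k$ span a complement to $H$. The non-zero form $f_1-f_2$ vanishes on this complement, so $\phi_1\neq\phi_2$.

If $k=0$, then $u_j\neq0$ because $v_0$ and $w_j$ span different lines, and $\phi_i\neq0$ because $f_i$ and $g_0$ define different hyperplanes. If $k>0$, then minimality shows that each $f_i$ and each $w_j$ has degree at most $2$, and each already has a neighbour on the path. So every row and column of the matrix $(f_i(w_j))$ contains a zero. Since $\phi_i(u_j)=1+f_i(w_j)$, again every $u_j$ and every $\phi_i$ is non-zero.
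\end{proof}

\begin{proof}[Proof of Theorem~\ref{rthm}]
Let $M$ be such a monoid on $V$. By Proposition~\ref{degree} and duality, we can assume that every kernel has degree at most $2$. Take vectors $v_K$ and forms $f_1,\dots,f_m$ as in Proposition~\ref{basic}(3). The images intersect in $0$, so the map $x\mapsto(f_1(x),\dots,f_m(x))$ identifies $V$ with a subspace of $\bbr^m$. The images are now given by the equations $x_i=0$, and each $v_K$ has the form $\pm e_i$ or $\pm e_i\pm e_j$.

Join $i$ to $j$ whenever some $v_K$ has support $\{i,j\}$. The resulting graph on $\{1,\dots,m\}$ is connected, because $\Gamma$ is. Choose a spanning tree, and one vector $v_K$ for each of its edges. Changing the signs of the $f_i$, working outwards from a root, we can give all these vectors the form $e_i-e_j$. They then span the hyperplane $\sum_ix_i=0$, so $V$ is either this hyperplane or the whole of $\bbr^m$.

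In the first case $m=n+1$, every kernel has the form $\langle e_i-e_j\rangle$, and every projection in $M$ is a generator of $\cala_n$. In the second case $m=n$, and every projection in $M$ is a generator of $\calb_n^2$.
\end{proof}

\begin{rmks}\leavevmode
\begin{enumerate}
\item
The tree formed by the path and the two forks in the proof of Proposition~\ref{degree} is an affine Dynkin diagram of type $D$. So the proof resembles the familiar step in the classification of finite Coxeter groups which excludes a diagram with two branch points.
\item
Proposition~\ref{degree} fails over $\bbc$, since $Y_w$ has both a kernel and an image of degree $3$. We do not address the classification on $\bbc^n$ for $n\geqslant3$.
\end{enumerate}
\end{rmks}

\end{document}
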